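\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\xx{\boldsymbol{x}}
\def\Ker{\operatorname{\mathsf{Ker}}}
\def\Cok{\operatorname{\mathsf{Coker}}}
\def\syz{\mathsf{\Omega}}
\def\tr{\mathsf{Tr}}
\def\li{\mathbb{L}}
\def\lc{\mathsf{H}}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Tor{\operatorname{\mathsf{Tor}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\depth{\operatorname{\mathsf{depth}}}
\def\md{\operatorname{\mathsf{mod}}}
\def\perf{\operatorname{\mathsf{perf}}}
\def\pd{\operatorname{\mathsf{pd}}}
\def\fd{\operatorname{\mathsf{fd}}}
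\def\F{\mathcal{F}}
\def\scong{\cong_{\rm st}}
\def\fa{\mathfrak{a}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\begin{document}
\title{Perfect linkage of modules in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper, we determine in every codimension when two Cohen--Macaulay modules have a common perfect link, which answers a question of Iima and Takahashi.
Over a Gorenstein local ring, we classify all unmixed modules up to perfect linkage in terms of their syzygies.
Over any local ring with a semidualizing module, we prove that every chain of perfect links can be replaced with one of length at most three, and we show that this bound is optimal.
We also prove that perfect linkage over a non-Gorenstein Cohen--Macaulay local ring is a strict partial order.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Peskine and Szpiro \cite{PS}, a basic problem in linkage theory has been to describe linkage classes by homological invariants.
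The model is Rao's theorem \cite{R}, which classifies even linkage classes in codimension two by stable equivalence classes of vector bundles.

Linkage of modules has been developed by Yoshino and Isogawa \cite{YI}, Martsinkovsky and Strooker \cite{MS} and Nagel \cite{N}.
Nagel links unmixed modules by self-dual perfect modules, and shows that stable equivalence of syzygies is a necessary condition for even linkage.
Iima and Takahashi \cite{IT} allow all perfect modules.
Let $R$ be a Cohen--Macaulay local ring with canonical module $\omega$, and $M$ a Cohen--Macaulay module of codimension $r$.
They call a surjection $f:P\to M$ from a perfect module of codimension $r$ a {\em perfect morphism}, and $\li_fM=\Ext_R^r(\Ker f,\omega)$ a {\em perfect link} of $M$.
When $R$ is Gorenstein and $r=1$, they characterize double and triple perfect linkage by syzygies, and deduce that three links always suffice \cite[Theorem 1.3]{IT}.
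They ask whether, also for $r\ge2$, modules with stably equivalent $r$th syzygies admit perfect morphisms with isomorphic kernels \cite[Question 3.8]{IT}.
Dehghani-Zadeh, Dibaei and Sadeghi \cite{DDS} have since unified these notions of linkage by using semidualizing modules, and many invariants are now known to be preserved under linkage \cite{BG,DDS,P}.
These results give necessary conditions for linkage, and to our knowledge the question has remained open.

In this paper, we answer the question affirmatively and extend \cite[Theorems 1.2 and 1.3]{IT} to all codimensions.
Below, $\syz$, $\tr$ and $\scong$ stand for syzygy, transpose and isomorphism up to free summands.
Note that only the last assertion needs the Gorenstein property.

\begin{thm}\label{A}
Let $R$ be a Cohen--Macaulay local ring with a canonical module.
Let $M,N$ be Cohen--Macaulay $R$-modules of any codimension $r$.
\begin{enumerate}[\rm(1)]
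\item
There are perfect morphisms $f,g$ of $M,N$ with $\Ker f\cong\Ker g$ (equivalently, $\li_fM\cong\li_gN$) if and only if $\syz^{r+1}M\scong\syz^{r+1}N$.
\item
If $M$ is perfectly linked to $N$, then it is so in at most three steps.
\item
Let $R$ be Gorenstein.
Then $M$ is doubly perfectly linked to $N$ if and only if $\syz^rM\scong\syz^rN$, and triply perfectly linked to $N$ if and only if $\syz^{r+1}\tr\syz^rM\scong\syz^rN$.
\end{enumerate}
\end{thm}

In fact, neither the ring nor the modules have to be Cohen--Macaulay.
Let $R$ be any noetherian local ring, let $C$ be a semidualizing module, and put $(-)^\vee=\Ext^r_R(-,C)$.
Following \cite{DDS,N}, we define $\li_fM$ as the cokernel of $f^\vee$.
We call a module $M$ of grade $r$ {\em linkable} if the natural map $M\to M^{\vee\vee}$ is injective.
For $C=\omega$ the linkable modules are the unmixed modules of codimension $r$, and on Cohen--Macaulay modules one recovers the links of \cite{IT}.
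Write $M\sim^nN$ if $N$ is obtained from $M$ by taking a perfect link $n$ times.

\begin{thm}\label{B}
Let $M,N$ be linkable $R$-modules of grade $r$.
\begin{enumerate}[\rm(1)]
\item
If $M\sim^nN$ with $n\ge4$, then $M\sim^{n-2}N$.
\item
If $C\cong R$, then perfect linkage is an equivalence relation, and
$$
M\sim^2N\iff\syz^rM\scong\syz^rN,\qquad
M\sim^3N\iff\syz^{r+1}\tr\syz^rM\scong\syz^rN.
$$
\item
If $C\not\cong R$, then $M\sim^nM$ holds for no $n\ge1$.
Thus perfect linkage is a strict partial order on the isomorphism classes of linkable modules.
\end{enumerate}
\end{thm}

By (3), the criterion for double linkage in Theorem \ref{A}(3) fails over every non-Gorenstein ring, and it cannot be repaired by comparing other invariants of $M$ and $N$.
By (2), it does hold over every local ring once $\omega$ is replaced with $R$ in the definition of a link.

Our last result tells how many steps are really needed.
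Let $\lambda(M)$ be the least integer $n\ge1$ such that every module to which $M$ is perfectly linked is reached from $M$ by a chain of $i$ links for some $1\le i\le n$.

\begin{thm}\label{C}
Let $M$ be a linkable $R$-module of grade $r$.
\begin{enumerate}[\rm(1)]
\item
Every triple perfect link of $M$ is a direct one if and only if $C\cong R$ and either $r\le1$ or $M$ is perfect.
\item
If $C\cong R$, then $\lambda(M)$ is given by the following table, where $M$ is called {\em balanced} if $\syz^rM\scong\syz^{r+1}\tr\syz^rM$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
& balanced & not balanced\\
\hline
$r\le1$ or $M$ is perfect & $1$ & $2$\\
\hline
$r\ge2$ and $M$ is not perfect & $2$ & $3$\\
\hline
\end{tabular}
\end{center}
\end{enumerate}
\end{thm}

Hence two links already suffice in the setting of \cite[Theorem 1.3]{IT}.
On the other hand, we give examples showing that the bound in Theorem \ref{A}(2) is attained for every $r\ge0$, and over Gorenstein rings for every $r\ge2$.
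For $C\not\cong R$ the theorems give $\lambda(M)\in\{2,3\}$; we do not decide between the two values in general.

The paper is arranged in the following way.
Section 2 sets up perfect links in the above generality.
In Section 3, we realize modules with the same $r$th syzygy inside one local cohomology module, and use this to construct a common link.
In Section 4, we shorten chains of links and complete the proofs of Theorems \ref{A} and \ref{B}.
Section 5 contains the proof of Theorem \ref{C} and the examples.

\begin{conv}
We fix a commutative noetherian local ring $(R,\m,k)$ and an integer $0\le r\le\depth R$, and put $(-)^*=\Hom_R(-,R)$.
Modules are finitely generated unless otherwise indicated.
Syzygies and transposes are taken in minimal free resolutions.
We also fix a {\em semidualizing} module $C$, that is, $R\to\Hom_R(C,C)$ is bijective and $\Ext_R^{>0}(C,C)=0$.
Every $R$-sequence is a $C$-sequence \cite{G}.
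Hence $\pd C<\infty$ implies $C\cong R$ by the Auslander--Buchsbaum formula.
For $\xx=x_1,\dots,x_r$ we put $\xx^n=x_1^n,\dots,x_r^n$.
We write CM for Cohen--Macaulay.
\end{conv}

\section{Perfect links over arbitrary local rings}

In this section we define perfect links with respect to $C$ and compute their syzygies.
The material up to Lemma \ref{rec} is essentially known; see \cite[\S3]{N} and \cite{DDS}.

Let $\md^r(R)$ be the category of modules of grade at least $r$, including $0$.
It is closed under submodules, quotients and extensions, and any finitely many of its objects are annihilated by a common $R$-sequence of length $r$.
For $M\in\md^r(R)$ one has $\Ext^{<r}_R(M,C)=0$, so that $(-)^\vee=\Ext_R^r(-,C)$ is a left exact functor from $\md^r(R)$ to itself.
Put
$$
\perf^r(R)=\{P\in\md^r(R)\mid\pd P\le r\},\qquad
\perf_C^r(R)=\{I\mid I\cong P^\vee\text{ for some }P\in\perf^r(R)\}.
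$$
From now on, a {\em perfect} module means an object of $\perf^r(R)$.
This category is closed under direct summands, extensions and kernels of epimorphisms.

Let $D=\mathbf{R}\!\Hom_R(-,C)[r]$.
For $M\in\md^r(R)$ the complex $DM$ has no cohomology in negative degrees, and $\lc^0(DM)=M^\vee$.
The symmetry $\Hom(N,DM)\cong\Hom(M,DN)$ in the derived category therefore gives a symmetry $\Hom_R(N,M^\vee)\cong\Hom_R(M,N^\vee)$ for $M,N\in\md^r(R)$.
It yields natural maps $\delta_M:M\to M^{\vee\vee}$ with $(\delta_M)^\vee\delta_{M^\vee}=1$.

\begin{lem}\label{dual}
\begin{enumerate}[\rm(1)]
\item
If $X$ is in $\perf^r(R)$ or $\perf^r_C(R)$, then $\delta_X$ is bijective and $\Ext_R^i(X,C)=0$ for $i\ne r$.
\item
The category $\perf_C^r(R)$ is closed under extensions.
It equals $\perf^r(R)$ if $C\cong R$.
\item
Let $I\in\perf_C^r(R)$.
Then $\Ext_R^{>0}(C,I)=0=\Tor^R_{>0}(C,\Hom_R(C,I))$, and the evaluation map $C\otimes_R\Hom_R(C,I)\to I$ is bijective.
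\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be perfect with a free resolution $G$ of length at most $r$.
Then $DP\simeq P^\vee$, that is, $G^*\otimes C$ is a resolution of $P^\vee$.

(1) As $\mathbf{R}\!\Hom_R(C,C)\simeq R$, the natural morphism $P\to DDP\simeq D(P^\vee)$ is an isomorphism.
This and $(\delta_P)^\vee\delta_{P^\vee}=1$ prove the assertion for $P$ and $P^\vee$.

(2) Let $0\to I'\to X\to I\to0$ be exact with $I,I'\in\perf^r_C(R)$.
By (1) the sequence stays exact when $(-)^\vee$ is applied once or twice.
Hence $X^\vee$ is perfect, and $X\cong X^{\vee\vee}$ by the five lemma.
If $C\cong R$, then $P^\vee$ is perfect since it is resolved by $G^*$, and the last assertion follows from $P\cong P^{\vee\vee}$.

(3) Let $I=P^\vee$.
By descending induction, $\Ext_R^{>0}(C,-)$ vanishes on all the kernels in the resolution $G^*\otimes C$ and on $I$.
So $\Hom_R(C,G^*\otimes C)=G^*$ is a free resolution of $\Hom_R(C,I)$.
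Tensoring it with $C$ returns the resolution of $I$.
\end{proof}

For an injection $K\to X$ in $\md^r(R)$, we denote by $\rho_K(X)$ the image of the induced map $X^\vee\to K^\vee$.

\begin{dfn}
(1) A {\em perfect morphism} of $M\in\md^r(R)$ is a surjection $f:P\to M$ with $P$ perfect.
The corresponding {\em perfect link} is $\li_fM=\Cok f^\vee\cong\rho_{\Ker f}(P)$.\\
(2) A nonzero module $M\in\md^r(R)$ is {\em linkable} if $\delta_M$ is injective.\\
(3) For linkable modules $M,N$ we write $M\sim N$ if $N\cong\li_fM$ for some $f$.
We write $M\sim^nN$ if there is a chain $M=M_0\sim\cdots\sim M_n=N$ of linkable modules.
We say that $M$ is {\em perfectly linked} to $N$ if this holds for some $n\ge1$, and {\em directly}, {\em doubly} or {\em triply} so if it holds for $n=1,2$ or $3$, respectively.
\end{dfn}

Every $M\in\md^r(R)$ has a noninjective perfect morphism $(R/\xx R)^{\oplus n}\to M$, where $\xx$ is an $R$-sequence of length $r$ annihilating $M$.
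Since $\delta_{K^\vee}$ is injective for each $K\in\md^r(R)$, a nonzero submodule of $K^\vee$ is linkable.
In particular, every nonzero perfect link is linkable.

\begin{rem}\label{cm}
Let $R$ be CM and $C=\omega$.
If $M\in\md^r(R)$ is annihilated by $\xx$ as above, then every associated prime of $M^{\vee\vee}\cong\Hom_R(M^\vee,\omega/\xx\omega)$ has height $r$.
By local duality $\delta_M$ is bijective at each prime of height $r$.
So $M$ is linkable if and only if it is unmixed of codimension $r$.
If $M$ is CM of codimension $r$, then $\Ext_R^{r+1}(M,\omega)=0$, and hence $\li_fM\cong(\Ker f)^\vee$.
This is the link of Iima and Takahashi, and it is zero or CM of codimension $r$ by \cite[Proposition 2.5]{IT}.
Thus a chain of links starting at a CM module consists of CM modules.
\end{rem}

\begin{lem}\label{rec}
Let $f:X\to M$ be a surjection, where $M$ is linkable and $X$ is in $\perf^r(R)$ or $\perf_C^r(R)$.
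Let $g:X^\vee\to L$ be the cokernel of $f^\vee$.
Then $L^\vee\cong\Ker f$ and $\Cok g^\vee\cong M$.
In particular, $L\ne0$ if $\Ker f\ne0$, and the relation $\sim$ is symmetric if $C\cong R$.
\end{lem}

\begin{proof}
The sequence $0\to L^\vee\xrightarrow{g^\vee}X^{\vee\vee}\xrightarrow{f^{\vee\vee}}M^{\vee\vee}$ is exact.
We have $f^{\vee\vee}\delta_X=\delta_Mf$, where $\delta_X$ is bijective and $\delta_M$ is injective.
Hence $\delta_X$ identifies $\Ker f$ with the image of $g^\vee$.
If $C\cong R$, then $g$ is a perfect morphism by Lemma \ref{dual}(2).
\end{proof}

We shall detect stable equivalences by the following observation.

\begin{lem}\label{tor}
Let $u:A\to B$ be a homomorphism such that $\Tor_r^R(u,k)$ is injective and $\Tor_{r+1}^R(u,k)$ is bijective.
Then $\syz^rA\scong\syz^rB$.
\end{lem}

\begin{proof}
A lifting of $u$ to minimal free resolutions is split injective in degree $r$ and bijective in degree $r+1$.
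Taking the cokernels of the $(r+1)$st differentials shows that $\syz^rB$ is the direct sum of $\syz^rA$ and a free module.
\end{proof}

For CM modules over a Gorenstein ring, the second formula below is contained in \cite[Theorem 1.1]{IT}.

\begin{prop}\label{syz}
Let $f:P\to M$ be a perfect morphism of $M\in\md^r(R)$.
\begin{enumerate}[\rm(1)]
\item
One has $\syz^r\Ker f\scong\syz^{r+1}M$.
\item
If $C\cong R$, then $\syz^r\li_fM\scong\syz^{r+1}\tr\syz^rM$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) As $\pd P\le r$, the horseshoe lemma gives an exact sequence $0\to\syz^r\Ker f\to F\to\syz^rM\to0$ with $F$ free.

(2) Put $L=\li_fM$.
Take a free resolution $G$ of $P$ of length at most $r$.
Since $f$ is surjective, there are a free resolution $F$ of $M$ with $F_0=G_0$ and a lifting $\phi:G\to F$ of $f$ with $\phi_0=1$.
Let $T$ be the cokernel of $F_{r-1}^*\to F_r^*$, where $F_{-1}=0$, and let $B$ be the image of $F_r^*\to F_{r+1}^*$.
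Then $B\scong\syz\tr\syz^rM$, and $\phi^*$ induces a commutative diagram with exact rows
$$
\begin{CD}
0 @>>> M^\vee @>>> T @>>> B @>>> 0\phantom{.}\\
@. @| @VV{v}V @VV{u}V\\
0 @>>> M^\vee @>{f^\vee}>> P^\vee @>>> L @>>> 0.
\end{CD}
$$
The complexes $0\to F_0^*\to\cdots\to F_r^*$ and $G^*$ are free resolutions of $T$ and $P^\vee$.
As $\phi_0=1$, the map $\Tor_r^R(v,k)$ is injective.
The diagram gives an exact sequence $0\to T\to B\oplus P^\vee\to L\to0$, and hence an exact sequence
\begin{multline*}
0\to\Tor^R_{r+1}(B,k)\to\Tor^R_{r+1}(L,k)\to\Tor^R_r(T,k)\\
\to\Tor^R_r(B,k)\oplus\Tor^R_r(P^\vee,k)\to\Tor^R_r(L,k).
\end{multline*}
The map leaving $\Tor^R_r(T,k)$ is injective, and its image meets the summand $\Tor^R_r(B,k)$ trivially.
So Lemma \ref{tor} applies to $u$.
\end{proof}

\section{Local cohomology and double perfect links}

In this section, we show that modules with stably equivalent $r$th syzygies embed into a single module with perfect cokernels.
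The criteria for double and triple linkage will follow quickly.

Up to Lemma \ref{cut}, we assume $r\ge1$, and fix an $R$-sequence $\xx=x_1,\dots,x_r$ and the ideal $\fa=\xx R$.
A {\em torsion module} is a module, not necessarily finitely generated, each of whose elements is annihilated by a power of $\fa$.
Finitely generated torsion modules belong to $\md^r(R)$.
Recall that for any module $W$ one has $\lc^{>r}_\fa(W)=0$ and $\lc^r_\fa(W)=\varinjlim W/\xx^nW$, the transition maps being multiplication by $x_1\cdots x_r$.
Also, $\lc_\fa^{<r}(R)=0$.

\begin{dfn}
Let $\F$ be the class of torsion modules $Y$ of flat dimension $\fd Y\le r$ such that every homomorphism from a finitely generated torsion module to $Y$ factors through a perfect torsion module.
\end{dfn}

This is a condition of Govorov--Lazard type; such conditions without restriction on supports are studied in \cite{HL}.
In the next proof the modules $R/\xx^nR$ serve as substitutes for free modules, a device familiar from the $K$-theory of perfect modules; see \cite{FH}.

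\begin{lem}\label{ker}
The class $\F$ contains $\lc^r_\fa(F)$ for each free module $F$ of finite rank, and is closed under kernels of epimorphisms.
\end{lem}

\begin{proof}
The first assertion holds because $\lc^r_\fa(F)$ is the direct limit of the perfect torsion modules $F/\xx^nF$.

Let $0\to Y\to Y'\xrightarrow{\pi}Y''\to0$ be exact with $Y',Y''\in\F$.
Then $Y$ is torsion and $\fd Y\le r$.
Let $A\to Y$ be a homomorphism from a finitely generated torsion module.
Factor the composite $A\to Y'$ as $A\xrightarrow{a}P'\xrightarrow{b}Y'$ with $P'$ perfect and torsion.
The map $\pi b$ factors through $\Cok a$, and so it can be written as $P'\xrightarrow{c}P''\xrightarrow{e}Y''$, where $P''$ is perfect and torsion and $ca=0$.
Choose generators $p_1,\dots,p_m$ of $P''$ and elements $y_i\in Y'$ with $\pi(y_i)=e(p_i)$.
Take $n$ such that $\xx^n$ annihilates all the $p_i$ and $y_i$, and put $Q=(R/\xx^nR)^{\oplus m}$.
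These elements define a surjection $c':Q\to P''$ and a map $b':Q\to Y'$ with $\pi b'=ec'$.
The kernel $P$ of the surjection $(c,c'):P'\oplus Q\to P''$ is perfect and torsion.
Now $\binom a0$ maps $A$ into $P$, and $(b,b')$ maps $P$ into $Y$.
Their composite is the given homomorphism.
\end{proof}

\begin{lem}\label{hull}
Let $M$ be a finitely generated torsion module, and let $0\to W\to F_{r-1}\to\cdots\to F_0\to M\to0$ be exact with each $F_i$ free of finite rank.
Then there is an injection $M\to\lc_\fa^r(W)$ whose cokernel is in $\F$.
\end{lem}

\begin{proof}
Break the sequence into $0\to W_j\to F_{j-1}\to W_{j-1}\to0$ for $1\le j\le r$, where $W_0=M$ and $W_r=W$.
We get isomorphisms $\lc_\fa^{i-1}(W_{j-1})\cong\lc_\fa^i(W_j)$ for $i<r$, and exact sequences
$$
0\to\lc_\fa^{r-1}(W_{j-1})\to\lc_\fa^r(W_j)\to\lc_\fa^r(F_{j-1})\to\lc_\fa^r(W_{j-1})\to0.
$$
The first term is isomorphic to $\lc_\fa^{r-j}(M)$, which is $0$ for $j<r$ and $M$ for $j=r$.
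Since $\lc^r_\fa(W_0)=0$, Lemma \ref{ker} shows inductively that $\lc_\fa^r(W_j)\in\F$ for $j<r$.
The sequence for $j=r$ and Lemma \ref{ker} finish the proof.
\end{proof}

The next lemma takes us back to finitely generated modules.

\begin{lem}\label{cut}
Let $H$ be a torsion module having a finitely generated submodule $M$ with $H/M\in\F$.
Let $u:A\to H$ be a homomorphism from a finitely generated torsion module.
Then there is a homomorphism $v:A\to Z$ to a finitely generated torsion module with the following property.
If $w:N\to A$ is a homomorphism such that $uw$ is injective and $\fd\Cok(uw)\le r$, then $vw$ is injective and $\Cok(vw)$ is perfect.
\end{lem}

\begin{proof}
Factor the composite $A\to H\to H/M$ as $A\xrightarrow{a}P\to H/M$ with $P$ perfect and torsion.
Let $Z\subseteq H\oplus P$ be the pullback of $H\to H/M\leftarrow P$.
It is an extension of $P$ by $M$, so it is finitely generated and torsion.
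Put $v=\binom ua:A\to Z$.

Let $w$ be as in the statement.
Since $uw$ is injective, $vw$ is injective and its image meets $0\oplus P$ trivially.
Putting $E=(H\oplus P)/vw(N)$, we have exact sequences
$$
0\to P\to E\to\Cok(uw)\to0,\qquad0\to\Cok(vw)\to E\to H/M\to0.
$$
The first shows $\fd E\le r$, and then the second shows $\fd\Cok(vw)\le r$.
Being finitely generated and torsion, $\Cok(vw)$ is perfect.
\end{proof}

We now allow any $r\ge0$, and prove the key result of this section.

\begin{thm}\label{emb}
The following are equivalent for $M_1,\dots,M_n\in\md^r(R)$.
\begin{enumerate}[\rm(1)]
\item
One has $\syz^rM_1\scong\cdots\scong\syz^rM_n$.
\item
There exist $Z\in\md^r(R)$ and injections $M_i\to Z$ with perfect cokernels for all $i$.
\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1): Apply Lemma \ref{tor} to the injections.

(1) $\Rightarrow$ (2): There is a module $W$ which, for each $i$, is isomorphic to the direct sum of $\syz^rM_i$ and a free module.
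If $r=0$, then take $Z=W$.
Let $r\ge1$, and choose $\xx$ annihilating all the $M_i$.
Adding a free summand to the $(r-1)$st term of the minimal free resolution of $M_i$, we get a sequence as in Lemma \ref{hull} beginning with $W$.
Hence there are injections $u_i:M_i\to H:=\lc^r_\fa(W)$ with cokernels in $\F$.
Apply Lemma \ref{cut} to $M=u_1(M_1)$ and $u=(u_1,\dots,u_n):\bigoplus_iM_i\to H$, and let $w$ run through the inclusions of the summands.
\end{proof}

\begin{lem}\label{res}
Let $M\subseteq Z$ be modules in $\md^r(R)$ with $Z/M$ perfect, and let $g:Q\to Z$ be a perfect morphism.
Then its restriction $f:P=g^{-1}(M)\to M$ is a perfect morphism with $\Ker f=\Ker g$ and $\li_fM\cong\li_gZ$.
\end{lem}

\begin{proof}
The exact sequence $0\to P\to Q\to Z/M\to0$ shows that $P$ is perfect and that $Q^\vee\to P^\vee$ is surjective.
Hence $\rho_K(P)=\rho_K(Q)$ for $K=\Ker g=\Ker f$.
\end{proof}

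The second assertion of the following theorem answers \cite[Question 3.8]{IT}, under a weaker hypothesis which is also necessary.

\begin{thm}\label{common}
Let $M_1,\dots,M_n\in\md^r(R)$.
\begin{enumerate}[\rm(1)]
\item
If $\syz^rM_1\scong\cdots\scong\syz^rM_n$, then there are noninjective perfect morphisms $f_i$ of $M_i$ with $\li_{f_1}M_1\cong\cdots\cong\li_{f_n}M_n$.
\item
There are perfect morphisms $f_i$ of $M_i$ with $\Ker f_1\cong\cdots\cong\Ker f_n$ if and only if $\syz^{r+1}M_1\scong\cdots\scong\syz^{r+1}M_n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $Z$ as in Theorem \ref{emb}, and apply Lemma \ref{res} to a noninjective perfect morphism of $Z$.

(2) The `only if' part follows from Proposition \ref{syz}(1).
For the converse, take exact sequences $0\to K_i\to Q_i\to M_i\to0$ with $Q_i$ perfect.
The modules $\syz^rK_i$ are stably equivalent by Proposition \ref{syz}(1), so Theorem \ref{emb} embeds all the $K_i$ in a module $K$ with $K/K_i$ perfect.
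The pushout $P_i$ of $K\leftarrow K_i\to Q_i$ fits into exact sequences
$$
0\to Q_i\to P_i\to K/K_i\to0,\qquad0\to K\to P_i\xrightarrow{f_i}M_i\to0.
$$
By the first one, $P_i$ is perfect.
\end{proof}

\begin{ex}
One cannot replace $r+1$ with $r$ in Theorem \ref{common}(2).
Let $R=k[x,y]/(x,y)^2$ and $r=0$.
The surjections $R\to R/xR$ and $R\to R/yR$ both have kernel $k$, while $R/xR$ and $R/yR$ are nonisomorphic nonfree indecomposable modules, and so are not stably equivalent.
\end{ex}

\begin{cor}\label{crit}
Suppose $C\cong R$, and let $M,N$ be linkable modules.
Then $M\sim^2N$ if and only if $\syz^rM\scong\syz^rN$, and $M\sim^3N$ if and only if $\syz^{r+1}\tr\syz^rM\scong\syz^rN$.
\end{cor}

\begin{proof}
By Lemma \ref{rec} the relation $\sim$ is symmetric.
If $M\sim L\sim N$, then both $\syz^rM$ and $\syz^rN$ are stably equivalent to $\syz^{r+1}\tr\syz^rL$ by Proposition \ref{syz}(2).
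Conversely, if $\syz^rM\scong\syz^rN$, then Theorem \ref{common}(1) gives a common link, which is nonzero by Lemma \ref{rec}.
This proves the first equivalence.
It follows that $M\sim^3N$ if and only if $\syz^rL\scong\syz^rN$ for some $L$ with $M\sim L$.
Modules $L$ with $M\sim L$ exist, and each satisfies $\syz^rL\scong\syz^{r+1}\tr\syz^rM$.
\end{proof}

\section{Chains of perfect links}

In this section $C$ is arbitrary, so that a link cannot be reversed in general.
We first describe double links in a form which allows us to compose them, and then show that a closed chain forces $C\cong R$.

\begin{prop}\label{two}
Let $M,N$ be linkable modules.
Then $M\sim^2N$ if and only if there exist exact sequences
$$
0\to K\to P\to M\to0,\qquad0\to K\to I\to N\to0
$$
with $K\ne0$, $P\in\perf^r(R)$, $I\in\perf_C^r(R)$ and $\rho_K(P)=\rho_K(I)$.
\end{prop}

\begin{proof}
Let $M\sim L\sim N$.
By Lemma \ref{rec} and the definition of a link, there are surjections $g:J\to L$ and $h:Q\to L$ with $J\in\perf_C^r(R)$ and $Q\in\perf^r(R)$ such that $\Cok g^\vee\cong M$ and $\Cok h^\vee\cong N$.
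Put $K=L^\vee$, $P=J^\vee$ and $I=Q^\vee$.
As $L$ is linkable, $K\ne0$.
The modules $\rho_K(P)$ and $\rho_K(I)$ are the images of $g^{\vee\vee}$ and $h^{\vee\vee}$.
Both equal $\delta_L(L)$, because $\delta_J$ and $\delta_Q$ are bijective.

Conversely, suppose that such sequences exist, and put $L=\rho_K(P)=\rho_K(I)$.
Then $L\ne0$ by Lemma \ref{rec}, and $M\sim L$.
The surjection $I^\vee\to L$ is a perfect morphism, and its link is $N$ by Lemma \ref{rec} applied to $I\to N$.
\end{proof}

\begin{thm}\label{short}
If $M\sim^2N$ and $N\sim^2N'$, then $M\sim^2N'$.
\end{thm}

\begin{proof}
Take exact sequences as in Proposition \ref{two}:
\begin{align*}
&0\to K\to P\to M\to0,&&0\to K\to I\to N\to0,\\
&0\to K'\to P'\to N\to0,&&0\to K'\to I'\to N'\to0.
\end{align*}
The pullback $J$ of $I\to N\leftarrow P'$ fits into exact sequences
$$
0\to K\to J\to P'\to0,\qquad0\to K'\to J\to I\to0.
$$
In particular, $J\ne0$.
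Let $P''$ be the pushout of $P\leftarrow K\to J$, and $I''$ the pushout of $I'\leftarrow K'\to J$.
We obtain exact sequences
\begin{align*}
&0\to P\to P''\to P'\to0,&&0\to I'\to I''\to I\to0,\\
&0\to J\to P''\to M\to0,&&0\to J\to I''\to N'\to0.
\end{align*}
The first row shows $P''\in\perf^r(R)$ and $I''\in\perf_C^r(R)$; see Lemma \ref{dual}(2).

By Proposition \ref{two}, it remains to prove $\rho_J(P'')=\rho_J(I'')$.
Applying $(-)^\vee$ to $0\to K\to P\oplus J\to P''\to0$, we see that $\rho_J(P'')$ is the preimage of $\rho_K(P)$ under $J^\vee\to K^\vee$.
The kernel of this map is the image of $(P')^\vee$, and $\rho_K(P)=\rho_K(I)$ is the image of the composite $I^\vee\to J^\vee\to K^\vee$.
Therefore $\rho_J(P'')$ is the image of $(P')^\vee\oplus I^\vee\to J^\vee$.
Likewise, $\rho_J(I'')$ is the preimage of $\rho_{K'}(I')=\rho_{K'}(P')$ under $J^\vee\to(K')^\vee$, whose kernel is the image of $I^\vee$.
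So $\rho_J(I'')$ is also the image of $(P')^\vee\oplus I^\vee\to J^\vee$.
\end{proof}

A theorem of Foxby \cite{F} says that a local ring is Gorenstein if it has a nonzero module whose projective and injective dimensions are both finite.
For $C=\omega$, the proof below produces such a module over a flat local extension of $R$, by joining the two extensions in Proposition \ref{two} with a line.

\begin{thm}\label{order}
If some linkable module is perfectly linked to itself, then $C\cong R$.
\end{thm}

\begin{proof}
Let $M\sim^nM$ with $n\ge1$.
Then $M\sim^{2n}M$, and Theorem \ref{short} gives $M\sim^2M$.
Hence there are exact sequences $0\to K\to P\to M\to0$ and $0\to K\to I\to M\to0$ with $P\in\perf^r(R)$ and $I\in\perf_C^r(R)$.
They are the pushouts of an exact sequence $0\to\syz M\to F\to M\to0$, with $F$ free, along some maps $\alpha,\beta:\syz M\to K$.
Let $S=R[t]$ be a polynomial ring.
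Tensoring this sequence with $S$ and pushing out along $(1-t)\alpha+t\beta$, we get an exact sequence of finitely generated $S$-modules
$$
0\to K\otimes_RS\to E\to M\otimes_RS\to0.
$$
The elements $t$ and $s:=t-1$ are $E$-regular, and $E/tE\cong P$ and $E/sE\cong I$.
The prime ideal $\p=\m S$ is contained in both $(\m,t)$ and $(\m,s)$, and $E_\p\ne0$ as $M\ne0$.
Since $\pd_RP<\infty$, the $S_{(\m,t)}$-module $E_{(\m,t)}$ has finite projective dimension.
Thus $\pd_{S_\p}E_\p<\infty$.

Next, put $T=S_{(\m,s)}$, $E'=E\otimes_ST$ and $B=\Hom_R(C,E')$.
The $T$-modules $\Ext_R^i(C,E')$ and $\Tor_i^R(C,B)$ are finitely generated.
We use Lemma \ref{dual}(3) and Nakayama's lemma three times.
First, the exact sequence $0\to E'\xrightarrow{s}E'\to I\to0$ gives $\Ext_R^1(C,E')=0$, and so
$$
0\to B\xrightarrow{s}B\to\Hom_R(C,I)\to0
$$
is exact.
Second, this sequence gives $\Tor_{>0}^R(C,B)=0$.
Third, the evaluation map $C\otimes_RB\to E'$ is bijective modulo $s$, and hence is bijective because $s$ is $E'$-regular.

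Localizing at $\p$, we see that $B_\p\ne0$, and that the tensor product over $R$ of the minimal $R$-free resolution of $C$ and the minimal $S_\p$-free resolution of $B_\p$ is a minimal $S_\p$-free resolution of $E_\p$.
As the latter has finite length, $\pd_RC<\infty$.
Therefore $C\cong R$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Assertions (1) and (3) of Theorem \ref{B} follow from Theorems \ref{short} and \ref{order}, and (2) follows from Lemma \ref{rec} and Corollary \ref{crit}.
For Theorem \ref{A}, take $C=\omega$ and use Remark \ref{cm}.
The modules $\Ker f$ and $\li_fM$ are then dual to each other, so (1) follows from Theorem \ref{common}(2).
The other assertions are special cases of Theorem \ref{B}.
\end{proof}

\section{The number of steps}

In this section, we decide when three links can be replaced with one.
We begin with grade at most one, where the argument is a variant of the proof of \cite[Proposition 3.7(2)]{IT}.

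\begin{prop}\label{low}
Let $r\le1$, and let $M,N\in\md^r(R)$ satisfy $\syz^rM\scong\syz^rN$.
Then every perfect link of $M$ is isomorphic to a perfect link of $N$.
\end{prop}

\begin{proof}
Let $f:P\to M$ be a perfect morphism.
If $r=0$, then $M\oplus F\cong N\oplus G$ with $F,G$ free.
The perfect morphism $f\oplus1_F$ has link $\li_fM$, and Lemma \ref{res} applies to $N\subseteq N\oplus G$.

Let $r=1$.
Write $P=F_0/F_1$ with $F_0,F_1$ free, and let $W$ be the kernel of $F_0\to M$, so that $K:=\Ker f=W/F_1$.
After adding one and the same free summand to $F_1\subseteq W\subseteq F_0$, we may assume that there is an exact sequence $0\to W\to G\to N\to0$ with $G$ free.
Then $Q=G/F_1$ has projective dimension at most one and fits into an exact sequence $0\to K\to Q\to N\to0$, so it is perfect.
The connecting map $\Hom_R(F_1,C)\to K^\vee$ of $0\to F_1\to W\to K\to0$ is the composite of the surjection $\Hom_R(F_1,C)\to P^\vee$ with $P^\vee\to K^\vee$, and the same holds for $Q$.
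Hence $\rho_K(P)=\rho_K(Q)$.
\end{proof}

In higher grade, extensions can be killed without changing the stable class of the $r$th syzygy.

\begin{prop}\label{deep}
Let $r\ge2$ and $L,X\in\md^r(R)$.
Then there is an injection $L\to N$ with perfect cokernel which induces the zero map $\Ext_R^1(N,X)\to\Ext_R^1(L,X)$.
\end{prop}

\begin{proof}
Choose an $R$-sequence $\xx=x_1,\dots,x_r$ annihilating $L$ and $X$, and put $\fa=\xx R$ and $W=\syz^rL$.
Lemma \ref{hull} gives an injection $L\to\lc_\fa^r(W)$ with cokernel in $\F$.
For some $n$ it factors as
$$
L\to W/\xx^nW\xrightarrow{\tau}W/\xx^{n+1}W\xrightarrow{u}\lc_\fa^r(W),
$$
where $\tau$ is multiplication by $x_1\cdots x_r$.
Applying Lemma \ref{cut} to $u$, we obtain an injection $L\to N$ with perfect cokernel which factors through $\tau$.
So it suffices to show $\Ext_R^1(\tau,X)=0$.

Let $G$ be a free resolution of $W$, and denote by $\mathsf{K}(\xx^m)$ the Koszul complex.
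For $i,m>0$ we have $\Tor_i^R(W,R/\xx^mR)\cong\Tor^R_{i+r}(L,R/\xx^mR)=0$.
Hence $G\otimes\mathsf{K}(\xx^m)$ is a free resolution of $W/\xx^mW$.
The map $\tau$ lifts to $1\otimes\kappa$, where $\kappa:\mathsf{K}(\xx^n)\to\mathsf{K}(\xx^{n+1})$ multiplies the basis element indexed by $\sigma\subseteq\{1,\dots,r\}$ by $\prod_{i\notin\sigma}x_i$.
In degrees less than $r$, and in particular in degree one, the entries of $1\otimes\kappa$ lie in $\fa$.
As $\fa X=0$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) First suppose $C\cong R$.
If $M$ is perfect and $f$ is a perfect morphism of $M$, then $\Ker f$ and $\li_fM\cong(\Ker f)^\vee$ are perfect.
So every module $N$ perfectly linked to $M$ is perfect, and the projection $M\oplus N^\vee\to M$ shows $M\sim N$, as in \cite[Proposition 2.10]{IT}.
If $r\le1$ and $M\sim L\sim^2N$, then $L\sim M$ and $\syz^rL\scong\syz^rN$.
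Proposition \ref{low} gives $N\sim M$, that is, $M\sim N$.

Now let $r\ge2$, and let $M$ be nonperfect.
Take $L$ with $M\sim L$; by the previous paragraph $L$ is not perfect.
Apply Proposition \ref{deep} with $X=M^\vee$ to get an exact sequence $0\to L\to N\to Q\to0$ with $Q$ perfect.
Its dual is exact, so $L^{\vee\vee}\to N^{\vee\vee}$ is injective.
Since $\delta_L$ and $\delta_Q$ are injective, so is $\delta_N$.
Thus $N$ is linkable, and $L\sim^2N$ by Theorem \ref{emb} and Corollary \ref{crit}.
Hence $M\sim^3N$.
Assume $M\sim N$.
Then there is an exact sequence $0\to M^\vee\to P\to N\to0$ with $P$ perfect.
The preimage $P'$ of $L$ is the kernel of the surjection $P\to Q$, so it is perfect.
By the choice of $N$, the sequence $0\to M^\vee\to P'\to L\to0$ splits.
Hence $L$ is perfect, a contradiction.

Finally, suppose $C\not\cong R$.
Let $\xx$ be an $R$-sequence of length $r$.
The linkable module $I=(R/\xx R)^\vee\cong C/\xx C$ has infinite projective dimension.
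Take a perfect morphism $h$ of $I$, and put $U=\li_hI$.
Then $U^\vee\cong\Ker h$ has infinite projective dimension as well.
Choose any chain $M\sim M_1\sim M_2\sim M_3$ and an integer $a\ge1$.
Adding $(R/\xx R)^{\oplus a}\to0$ to the second perfect morphism and $h^{\oplus a}$ to the third, we get
$$
M\sim M_1\sim M_2\oplus I^{\oplus a}\sim M_3\oplus U^{\oplus a}=:N_a.
$$
If $M\sim N_a$, then Lemma \ref{rec} gives an exact sequence $0\to N_a^\vee\to P\to M\to0$ with $P$ perfect, whence
$$
a\le\dim_k\Tor_{r+1}^R(N_a^\vee,k)=\dim_k\Tor_{r+2}^R(M,k).
$$
So for large $a$ the triple link $N_a$ is not a direct link of $M$.

(2) Let $\mathcal{S}_i$ be the class of modules $N$ with $M\sim^iN$; it is nonempty.
By Theorem \ref{B} and the symmetry of $\sim$, we have $\mathcal{S}_1\subseteq\mathcal{S}_3$, and the perfect linkage class of $M$ is $\mathcal{S}_2\cup\mathcal{S}_3$.
By Corollary \ref{crit}, the classes $\mathcal{S}_2$ and $\mathcal{S}_3$ are equal if $M$ is balanced, and disjoint otherwise.
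By (1), one has $\mathcal{S}_1=\mathcal{S}_3$ exactly in the first row of the table.
The four entries follow.
\end{proof}

We end with two examples in the setting of \cite{IT}, that is, with $C=\omega$ and CM modules.
They show that the bound in Theorem \ref{A}(2) cannot be lowered.

\begin{ex}
Let $R=k[[x,y,t_1,\dots,t_r]]/(x^2,y^2)$, which is Gorenstein of dimension $r$.
Then $\lambda(k)=2$ if $r\le1$, and $\lambda(k)=3$ if $r\ge2$.
\end{ex}

\begin{proof}
The Poincar\'e series of $k$ is $(1+z)^r/(1-z)^2$, so the Betti numbers of $k$ are unbounded.
In particular, $k$ is not perfect.
Let $k\sim L$.
As $k^\vee\cong k$, the module $L$ has a perfect morphism with kernel $k$, and Proposition \ref{syz}(1) gives $\syz^{r+1}L\scong\syz^rk$.
If $k$ were balanced, then $\syz^rL\scong\syz^rk$ by Proposition \ref{syz}(2), and hence $\syz^{r+1}k\scong\syz^rk$.
This contradicts the unboundedness of the Betti numbers.
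Now apply Theorem \ref{C}(2).
\end{proof}

\begin{ex}
Let $R=k[[x,y,t_1,\dots,t_r]]/(x,y)^2$, which is CM of dimension $r$ and not Gorenstein.
Then $\lambda(k)=3$ for every $r\ge0$.
\end{ex}

\begin{proof}
The module $V=R/(x,y)$ has depth $r$, and there is an exact sequence $0\to V^{\oplus2}\to R\to V\to0$.
A perfect module $P$ has finite length, and $\Tor_1^R(P,V)\cong\Ext_R^{r-1}(\Ext_R^r(P,R),V)=0$.
Hence $\ell(P)=3\,\ell(P\otimes_RV)$.
The functor $(-)^\vee$ preserves length, so $M\sim N$ implies $\ell(M)+\ell(N)\equiv0\pmod3$.
Thus the double and triple links of $k$ have length congruent to $1$ and $2$ modulo $3$, respectively.
By Theorem \ref{C}(1) some triple link of $k$ is not a direct link, and by its length it is not a double link either.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG}
{\sc S. Bhowmick; D. Ghosh}, Complexity, curvature and homological dimension of modules under linkage, preprint (2026), arXiv:2606.03425.
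\bibitem{DDS}
{\sc F. Dehghani-Zadeh; M. T. Dibaei; A. Sadeghi}, Linkage of modules by reflexive morphisms, arXiv:1903.00850.
\bibitem{F}
{\sc H.-B. Foxby}, Isomorphisms between complexes with applications to the homological theory of modules, {\em Math. Scand.} {\bf 40} (1977), 5--19.
\bibitem{FH}
{\sc H.-B. Foxby; E. B. Halvorsen}, Grothendieck groups for categories of complexes, {\em J. K-Theory} {\bf 3} (2009), 165--203.
\bibitem{G}
{\sc E. S. Golod}, G-dimension and generalized perfect ideals, {\em Trudy Mat. Inst. Steklov.} {\bf 165} (1984), 62--66.
\bibitem{HL}
{\sc M. Hrbek; G. Le Gros}, The finite type of modules of bounded projective dimension and Serre's conditions, arXiv:2311.14346.
\bibitem{IT}
{\sc K.-i. Iima; R. Takahashi}, Perfect linkage of Cohen--Macaulay modules over Cohen--Macaulay rings, {\em J. Algebra} {\bf 458} (2016), 134--155. Statements are numbered as in arXiv:1412.8027.
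\bibitem{MS}
{\sc A. Martsinkovsky; J. R. Strooker}, Linkage of modules, {\em J. Algebra} {\bf 271} (2004), 587--626.
\bibitem{N}
{\sc U. Nagel}, Liaison classes of modules, {\em J. Algebra} {\bf 284} (2005), 236--272.
\bibitem{PS}
{\sc C. Peskine; L. Szpiro}, Liaison des vari\'et\'es alg\'ebriques. I, {\em Invent. Math.} {\bf 26} (1974), 271--302.
\bibitem{P}
{\sc T. J. Puthenpurakal}, Invariants of linkage of modules, arXiv:1512.05105.
\bibitem{R}
{\sc A. P. Rao}, Liaison equivalence classes, {\em Math. Ann.} {\bf 258} (1981), 169--173.
\bibitem{YI}
{\sc Y. Yoshino; S. Isogawa}, Linkage of Cohen--Macaulay modules over a Gorenstein ring, {\em J. Pure Appl. Algebra} {\bf 149} (2000), 305--318.
\end{thebibliography}
\end{document}
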